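# Near-Optimal MPC for Tracking without Long Horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model predictive control (MPC) for tracking can run with horizons much shorter than the transient, but its known optimality guarantees require long horizons. We close this gap for linear systems of order $n$ with convex constraints and costs. Suppose that a set-point change takes $K$ steps. With one artificial steady state and horizon $N$, the worst-case cost grows by a factor of order $(K/N)^{n-1}$, and this exponent is sharp. We remove this loss by using a chain of artificial references. Up to logarithmic terms, $O(n/\varepsilon^2)$ of them match the best $K$-step transfer up to the cost of $\varepsilon K$ steps, and $O(n^3/\varepsilon^2)$ give a corresponding guarantee against the infinite horizon optimum. These numbers do not depend on the system matrices, the sampling time or $K$. The scheme solves one convex program and remains feasible under arbitrary reference changes. Near-optimality holds for initial states at or near a steady state. Some such restriction is unavoidable unless $\mathrm P=\mathrm{NP}$.

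**Index terms:** Model predictive control, constrained linear systems, set-point tracking, transient performance.

## I. Introduction

Model predictive control (MPC) optimises a performance criterion online subject to constraints [1], [2]. When the set-point changes, a terminal constraint at the new target may be out of reach. *MPC for tracking* [3], [4] avoids this by steering the prediction to an artificial steady state, which is itself optimised. Feasibility then no longer depends on the target, and very short horizons can be used.

The resulting performance is less well understood. Local optimality is shown in [5]. Köhler, Krügel, Grüne, Müller and Allgöwer [6] derive a transient bound for nonlinear systems and recover infinite horizon optimality as the horizon tends to infinity. A version without terminal constraints is given in [7], and transient performance bounds are listed among the open issues in [8]. The bound in [6] starts at a horizon for which standard MPC is already feasible. In the reactor example of [6], this excludes all horizons up to 500, although much shorter ones are the reason for using the scheme.

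Several formulations aim at good performance with few variables. Harmonic artificial references improve the behaviour for short horizons [9]. Shift-invariant basis functions give recursive feasibility and converge to the optimum as the basis grows [10], [11]. Coarse time grids extend the prediction cheaply, but make recursive feasibility difficult [12]. To our knowledge, none of these comes with a performance bound at a problem size independent of the plant and the transient length.

In this paper, we prove such a bound for all linear systems with convex constraints and costs. We introduce a scheme with a chain of artificial references (Theorem 1). We compare it with the best transfer of a given duration (Theorem 2) and with the infinite horizon optimum (Theorem 3). Theorem 4 and the example in Section VII then determine the worst-case price of a single artificial steady state. Unlike [6], we do not treat nonlinear dynamics.

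Several ingredients have precedents. The chain is related to the Euler auxiliary system and to vertex control [13], and it can be viewed as a nonnegative shift-invariant basis in the sense of [10]. Smoothing a solution so that it fits on a coarse grid was used by Fleischer and Skutella for network flows over time [14], and random clocks appear in [15]. We also use an exact offset penalty [5], a stage cost relative to the true target [16], and constraints that tighten along the horizon [17]. The main new tool is Lemma 1, which cuts off trajectories of an arbitrary linear system with constants depending only on its dimensions.

### A. Notation

The integers from $a$ to $b$ are denoted by $\mathbb I_{a:b}$, and $|\cdot|$ is the Euclidean norm or the matrix norm it induces. Sums and differences of sets are Minkowski operations. Expectation and probability are $\mathbb E$ and $\mathbb P$.

## II. Problem formulation

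Consider a controllable system $x(t+1)=Ax(t)+Bu(t)$ with $x\in\mathbb R^n$ and $u\in\mathbb R^m$. We write $p=n+m$, $z=(x,u)$, $Ez=x$ and $Fz=Ax+Bu$. The constraint is $z(t)\in\mathcal Z$, where $\mathcal Z$ is compact and convex with nonempty interior.

Let $\|\cdot\|$ be the norm with unit ball $\mathcal D=\mathcal Z-\mathcal Z$, so that $\mathcal Z$ has diameter one. For $s\ge0$, define $\mathcal Z_s=\{z\mid z+s\mathcal D\subseteq\mathcal Z\}$. For a polytope, this tightens each inequality by the fraction $s$ of its range. If $z\in\mathcal Z_s$, $z'\in\mathcal Z_{s'}$, $\theta\in[0,1]$ and $\|v\|\le s''\le s$, convexity gives
$$
(1-\theta)z+\theta z'\in\mathcal Z_{(1-\theta)s+\theta s'},\qquad z+v\in\mathcal Z_{s-s''}.\tag{1}
$$

Fix $\sigma\in(0,1/4]$. The set of references $\mathcal R$ is a nonempty closed convex subset of $\{r\in\mathcal Z_\sigma\mid Fr=Er\}$, and we write $r=(x_r,u_r)$. The target $r_{\mathrm d}\in\mathcal R$ is the best reachable reference, obtained from the external reference by a static convex program. Let
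$$
|v|_{\mathcal R}=\min\{t\ge0\mid v\in t(\mathcal R-\mathcal R)\}.
$$
This is a norm on the span of $\mathcal R-\mathcal R$. It satisfies $\|v\|\le|v|_{\mathcal R}$ and $|r-r'|_{\mathcal R}\le1$ for $r,r'\in\mathcal R$.

**Assumption 1.** The stage cost $\ell:\mathcal Z\times\mathcal R\to\mathbb R_{\ge0}$ is convex in its first argument, $\ell(r,r)=0$, and
$$
|\ell(z,r)-\ell(z',r')|\le c_\ell(\|z-z'\|+\|r-r'\|).
$$

In particular, $\ell\le c_\ell$. The cost $(z-r)^\top Q(z-r)$ with $Q\succeq0$ satisfies Assumption 1 with $c_\ell=2\max_{v\in\mathcal D}v^\top Qv$.

Let $h\in(0,1]$ and let $a,b$ be steady states. An *$h$-transfer of length $M$ from $a$ to $b$* is a sequence $(z_j)_{j\in\mathbb Z}$ with $z_j=a$ for $j<0$, $z_j=b$ for $j\ge M$, and
$$
Fz_j=(1-h)Ez_j+hEz_{j+1}\quad\text{for all }j.\tag{2}
$$
It is also an $h$-transfer of every greater length, and (2) implies $Ez_0=Ea$. It is *admissible* if all $z_j\in\mathcal Z$, in which case we put $J(z)=\sum_{j\ge0}\ell(z_j,b)$. For $h=1$, (2) is the plant and we simply speak of a *transfer*.

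**Assumption 2.** For all $a,b\in\mathcal R$, there is an admissible transfer of length $K$ from $a$ to $b$.

Such a $K$ exists by controllability and the margin $\sigma$, cf. [6, Lem. 3]. It can be arbitrarily large, for instance under fast sampling or tight rate constraints.

We denote by $J_K^*(x)$ the least cost $\sum_{k<K}\ell(z(k),r_{\mathrm d})$ of an admissible trajectory from $x$ that reaches $x_{\mathrm d}=Er_{\mathrm d}$ at time $K$. The infimum of the infinite sum over all admissible trajectories from $x$ is $J_\infty^*(x)$. The infinite horizon cost of a feedback $\mu$ is $J_\infty(x,\mu)$.

## III. MPC for tracking with a chain of artificial references

### A. MPC for tracking scheme

The scheme has a horizon $N\ge0$, a chain length $2L\ge2$, a rate $h\in(0,1]$ and a weight $\lambda>0$. Put $H=N+2L$ and
$$
h_j=\begin{cases}1,&j<N,\\ h,&j\ge N,\end{cases}\qquad
\sigma_j=\frac{\sigma}{2L}\max\{0,j-N-L\}.
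$$
At the measured state $x$, we solve
$$
\begin{aligned}
V(x,r_{\mathrm d})=\min_{z_0,\dots,z_H}\ &\sum_{j=0}^{H-1}\frac{\ell(z_j,r_{\mathrm d})}{h_j}+\lambda|z_H-r_{\mathrm d}|_{\mathcal R}\\
\text{s.t.}\quad &Fz_j=(1-h_j)Ez_j+h_jEz_{j+1},\quad j\in\mathbb I_{0:H-1},\\
&z_j\in\mathcal Z_{\sigma_j},\quad j\in\mathbb I_{0:H-1},\\
&Ez_0=x,\quad z_H\in\mathcal R.
\end{aligned}\tag{3}
$$
The feedback $\mu(x)$ is the input component of an optimal $z_0$. The set $\mathcal X$ of states for which (3) is feasible does not depend on $r_{\mathrm d}$.

The first $N$ stages are ordinary predictions, and $z_H$ is the usual artificial steady state. The stages in between form the chain. To interpret it, let a pointer move from $j$ to $j+1$ with probability $h_j$ in each time step and stop at $H$. The expected value of the point it selects is an admissible trajectory of the plant. Each link thus stands for $1/h$ time steps on average.

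Problem (3) has the sparsity of a standard MPC problem. It is a quadratic program for polytopic sets and quadratic costs.

### B. Stability

We first show that the value function bounds the closed-loop cost without error terms.

**Theorem 1.** Let Assumption 1 hold and $\Gamma\ge1$. Suppose that any $a,b\in\mathcal R$ are joined by an $h$-transfer of length $L$, not necessarily admissible, with $\|z_j-a\|\le\Gamma$ for all $j$. Let $\lambda\ge3c_\ell L\Gamma/(h\sigma)$ and $\bar V=c_\ell(N+2L/h)+\lambda$. Then $V\le\bar V$ on $\mathcal X\times\mathcal R$. For every $x(0)\in\mathcal X$ and every sequence $r_{\mathrm d}(t)\in\mathcal R$, problem (3) remains feasible, the closed loop is admissible, and
$$
\sum_{t\ge0}\ell(z(t),r_{\mathrm d}(t))\le V(x(0),r_{\mathrm d}(0))+\bar V\sum_{t\ge0}|r_{\mathrm d}(t+1)-r_{\mathrm d}(t)|_{\mathcal R}.\tag{4}
$$
If $r_{\mathrm d}$ is constant, $2L\ge n$ and $\ell(z,r_{\mathrm d})\ge\alpha(\|z-r_{\mathrm d}\|)$ for some $\alpha\in\mathcal K_\infty$, then $x_{\mathrm d}$ is asymptotically stable with region of attraction $\mathcal X$.

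*Proof.* Let $z$ be optimal at $x$, put $r=z_H$, and abbreviate $\ell=\ell(\cdot,r_{\mathrm d})$.

First, we shift the solution. Define $\hat z_j=(1-h_j)z_j+h_jz_{j+1}$ for $j<H$ and $\hat z_H=r$. The constraints give $Fz_j=E\hat z_j$ for all $j\le H$. Hence $E\hat z_0=Fz_0$ is the successor state, and
$$
F\hat z_j=(1-h_j)E\hat z_j+h_jE\hat z_{j+1}.
$$
By (1), $\hat z_j\in\mathcal Z_{\sigma_j}$. For $j\in\mathbb I_{N+L:H-1}$, we even have $\hat z_j\in\mathcal Z_{\sigma_j+h\sigma/(2L)}$. Convexity of $\ell$ yields
$$
\sum_{j<H}\frac{\ell(\hat z_j)}{h_j}\le\sum_{j<H}\frac{\ell(z_j)}{h_j}-\ell(z_0)+\ell(r).
$$

Second, we use the spare margin to move $r$. Put $\delta=|r_{\mathrm d}-r|_{\mathcal R}\le1$ and write $r_{\mathrm d}-r=\delta(b-a)$ with $a,b\in\mathcal R$. Subtracting $a$ from the assumed $h$-transfer and scaling by $\delta$ gives an $h$-transfer $v$ of length $L$ from $0$ to $r_{\mathrm d}-r$ with $\|v_j\|\le\Gamma\delta$.

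Let $\theta=h\sigma/(2L\Gamma)$. By (1), the sequence $\hat z_j+\theta v_{j-N-L}$ is feasible at the successor state. It ends at $(1-\theta)r+\theta r_{\mathrm d}$. The added term increases the stage costs by at most $(L/h)c_\ell\theta\Gamma\delta=c_\ell\sigma\delta/2$. It reduces the offset cost by $\lambda\theta\delta\ge3c_\ell\delta/2$. Since $\ell(r)\le c_\ell\delta$,
$$
V(Fz_0,r_{\mathrm d})\le V(x,r_{\mathrm d})-\ell(z_0).
$$
Assumption 1 gives $0\le V\le\bar V$ and $|V(x,r')-V(x,r'')|\le\bar V|r'-r''|_{\mathcal R}$. Summing over time proves (4).

Third, consider $x$ near $x_{\mathrm d}$. Apply the input of $r_{\mathrm d}$ for $N$ stages, and then steer to $x_{\mathrm d}$ using the controllable pair $(I+(A-I)/h,B/h)$. This is feasible because $\sigma_j\le\sigma/2$, and its cost is $O(|x-x_{\mathrm d}|)$. Together with $V\ge\alpha(\|z_0-r_{\mathrm d}\|)$ and the decrease above, this proves asymptotic stability. ∎

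## IV. Transient performance estimate

In view of (4), it suffices to construct a chain that is almost as cheap as a given transfer. Smoothing the transfer produces a cheap solution of (2), but this solution has too many stages. The following lemma shortens it while preserving the dynamics exactly. No quantitative controllability property is needed.

**Lemma 1.** Let $\Pi(w)=\Pi_0+w\Pi_1$, with $\Pi_0,\Pi_1\in\mathbb R^{n\times p}$, have rank $n$ for some $w$. Let $q\ge1$ be an integer. Then there is $\rho\in[2^{1/q},4^{1/q}]$ with the following property. Suppose that $(y_i)_{i\in\mathbb Z}$ solves $\Pi_0y_i+\Pi_1y_{i-1}=0$, that $k\in\mathbb Z$, and that
$$
\omega^2=\sum_i\rho^{2(i-k)}\|y_i\|^2<\infty.
$$
Then there is a solution $\tilde y$ with $\tilde y_i=y_i$ for $i<k$, $\tilde y_i=0$ for $i\ge k+2nq$, and
$$
\Big(\sum_i\|y_i-\tilde y_i\|^2\Big)^{1/2}\le\sqrt p\,64^n\omega.\tag{5}
$$
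For $q=1$, the statement also holds with $k+n$ in place of $k+2nq$ and $p^{3/2}8^n$ in place of $\sqrt p\,64^n$.

*Proof.* Assume $k=0$. By John's theorem [18], we may choose coordinates in which $|v|\le\|v\|\le\sqrt p\,|v|$. Define
$$
\Pi^\sim=w\Pi_0^\top+\Pi_1^\top,\qquad d=\det(\Pi\Pi^\sim),\qquad
Q_0=dI-\Pi^\sim\operatorname{adj}(\Pi\Pi^\sim)\Pi.
$$
Both $d$ and $Q_0$ have degree at most $2n$. Moreover,
$$
\Pi Q_0=0,\qquad \Pi(w)v=0\ \Longrightarrow\ Q_0(w)v=d(w)v.\tag{6}
$$
On the unit circle, $\Pi^\sim=w\Pi^*$. Thus $d\not\equiv0$, and on this circle $Q_0/d$ is an orthogonal projector wherever $d\ne0$.

Let $w_\nu$ be the roots of $d$, with multiplicity, and put
$$
g(w)=\prod_\nu\frac{w^q-w_\nu^q}{1+|w_\nu|^q},\qquad Q=\frac gdQ_0.
$$
Since $d$ divides $g$, $Q$ is a real polynomial matrix of degree at most $2nq$. On the unit circle, $|Q|\le|g|\le1$.

Next, consider
$$
\pi(t)=\prod_\nu\frac{t-|w_\nu|^q}{1+|w_\nu|^q},
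$$
which satisfies $|\pi(-1)|=1$. A real polynomial of degree at most $j$ that is bounded by one on $[-1,1]$ is bounded by $(2|t|)^j$ for real $|t|\ge1$, by Chebyshev's extremal inequality [19]. After shifting $[2,4]$ to $[-1,1]$, this gives $\max_{[2,4]}|\pi|\ge8^{-2n}$. Choose $\rho$ such that $\rho^q$ attains this maximum. Then $|g(w)|\ge64^{-n}$ for $|w|=\rho$.

On the circle $|w|=\rho$, the series $Y=\sum_iy_iw^i$ has normalised $L^2$ norm at most $\omega$ and satisfies $\Pi Y=0$. Expand $\Phi=Y/g=\sum_i\phi_iw^i$ on this circle. The coefficients are real, and
$$
\sum_i\rho^{2i}|\phi_i|^2\le64^{2n}\omega^2.
$$
By (6), $Y=Q\Phi$. Split $\Phi=\Phi_-+\Phi_+$ into negative and nonnegative powers, and let $\tilde y_i$ be the coefficients of $Q\Phi_-$.

These coefficients solve the recursion because $\Pi Q=0$, and they vanish for $i\ge2nq$. The difference $y-\tilde y$ consists of the coefficients of $Q\Phi_+$, so it vanishes for $i<0$. Parseval's identity on the unit circle gives
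$$
\sum_i|y_i-\tilde y_i|^2\le\sum_{i\ge0}|\phi_i|^2\le64^{2n}\omega^2,
$$
which proves (5).

For the last statement, let $d=\det\Pi_{\mathcal I}$ be an $n\times n$ minor with the largest maximum modulus on the unit circle. Here $\mathcal I$ is a set of columns, with complement $\mathcal J$. Define $Q_0$ by
$$
(Q_0v)_{\mathcal J}=d\,v_{\mathcal J},\qquad
(Q_0v)_{\mathcal I}=-\operatorname{adj}(\Pi_{\mathcal I})\Pi_{\mathcal J}v_{\mathcal J}.
$$
Then (6) holds. By Cramer's rule, each entry of $Q_0$ is zero or a signed $n\times n$ minor, so $d$ and $Q_0$ have degree at most $n$. For $q=1$, the ratio $g/d$ is a constant of modulus at most $1/\max_{|w|=1}|d(w)|$. The entries of $Q$ are therefore bounded by one on the unit circle, and $|Q|\le p$ there. The preceding argument now applies with degree $n$. ∎

A cut-off may violate the constraints slightly. This is repaired by mixing the sequence with a delayed copy of itself.

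**Lemma 2.** Let Assumption 1 hold and $\eta\in(0,1/4]$. Let $\tilde z$ be an $h$-transfer of length $M$ from $a\in\mathcal R$ to $b\in\mathcal R$. Suppose that $\|\tilde z_j-\bar z_j\|\le\eta\sigma$ for points $\bar z_j\in\mathcal Z$, $j\in\mathbb I_{0:M-1}$. Then $z_j'=(1-\eta)\tilde z_j+\eta\tilde z_{j-M}$ is an admissible $h$-transfer of length $2M$. It satisfies $z_j'\in\mathcal Z_{\sigma/2}$ for $j\ge M$, and
$$
J(z')\le\sum_{j=0}^{M-1}\ell(\bar z_j,b)+2\eta Mc_\ell.
$$

*Proof.* Equation (2) is linear and shift-invariant. Let $j\in\mathbb I_{0:M-1}$. The point $z_j'$ is within $(1-\eta)\eta\sigma$ of $(1-\eta)\bar z_j+\eta a\in\mathcal Z_{\eta\sigma}$. The point $z_{j+M}'$ is within $\eta^2\sigma$ of $(1-\eta)b+\eta\bar z_j\in\mathcal Z_{(1-\eta)\sigma}$. The inclusions follow from (1). By Assumption 1,
$$
\ell(z_j',b)+\ell(z_{j+M}',b)\le\ell(\bar z_j,b)+\eta\ell(a,b)+c_\ell\eta\sigma.
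$$
Summing over $j$ proves the claim. ∎

We now smooth a transfer by reading it backwards with a random clock. Consider independent trials with success probability $h$. Let $S_i$ be the time of the $i$th success, and put $S_i=0$ for $i\le0$.

**Lemma 3.** Let Assumption 1 hold, and let $z$ be an admissible transfer of length $K$ from $a\in\mathcal R$ to $b\in\mathcal R$. Put $\bar y_i=\mathbb E\,z_{K-S_i}$. Then $\bar y_i\in\mathcal Z$, $\bar y_i=b$ for $i\le0$, and
$$
(F-(1-h)E)\bar y_i-hE\bar y_{i-1}=0\quad\text{for all }i.\tag{7}
$$
For $\rho>1$, $k\in\mathbb Z$ and integers $M\ge hK$,
$$
\sum_i\rho^{i-k}\|\bar y_i-a\|\le\frac{\rho}{\rho-1}\rho^{-k}e^{hK(\rho-1)},\tag{8}
$$
$$
\sum_{i=1}^M\ell(\bar y_i,b)\le hJ(z)+c_\ell\big(M-hK+\sqrt{hK}\big).\tag{9}
$$

*Proof.* The first two claims follow from convexity and the definition. For $i\le0$, (7) holds because $b$ is a steady state. For $i\ge1$, we have $F\bar y_i=E\,\mathbb E z_{K+1-S_i}$. After a successful first trial, $S_i-1$ has the law of $S_{i-1}$. After a failure, it has the law of $S_i$. This proves (7).

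Let $\beta$ count the successes in the first $K$ trials. Then $\|\bar y_i-a\|\le\mathbb P(S_i\le K)=\mathbb P(\beta\ge i)$. Furthermore,
$$
\sum_i\rho^i\mathbb P(\beta\ge i)=\frac{\rho}{\rho-1}\mathbb E\rho^\beta,\qquad
\mathbb E\rho^\beta=(1+h(\rho-1))^K,
$$
which gives (8).

Finally, $\sum_{i\ge1}\mathbb P(S_i=t)=h$ for every $t\ge1$. By Jensen's inequality, the left side of (9) is at most $hJ(z)+\ell(a,b)\,\mathbb E\max\{M-\beta,0\}$. Since $\beta$ has mean $hK$ and variance at most $hK$, (9) follows. ∎

Let $\mathcal X_N^{\mathrm s}$ be the set of states $x$ for which there is $a\in\mathcal R$ such that $x$ can be steered to $x_a$, and $x_a$ to $x$, admissibly in $N$ steps each. This set contains $x_a$ for every $a\in\mathcal R$. For $N\ge n$, it contains a neighbourhood of these states. The first main result can now be stated.

**Theorem 2.** Let Assumptions 1 and 2 hold and $N\le K$. Put $\Lambda=n+\log_2(pL/\sigma)$, and choose
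$$
500\Lambda\le L\le2K,\qquad h=\frac L{2K},\qquad\lambda=\frac{12c_\ell K}{\sigma}.
$$
Then Theorem 1 applies, with $\bar V\le14c_\ell K/\sigma$. For every constant $r_{\mathrm d}\in\mathcal R$ and every $x\in\mathcal X_N^{\mathrm s}$,
$$
J_\infty(x,\mu)\le J_{K-N}^*(x)+2Nc_\ell+22c_\ell K\sqrt{\Lambda/L}.\tag{10}
$$

*Proof.* First, we compress an arbitrary admissible transfer $z$ of length $K$ from $a\in\mathcal R$ to $b\in\mathcal R$. Let $\bar y$ be as in Lemma 3. The sequence $y_i=\bar y_i-a$ also solves (7), and the pencil $F-(1-h)E-whE$ has rank $n$ for large $w$. Apply Lemma 1 with
$$
q=\lceil\sqrt{L/\Lambda}\rceil,\qquad k=\lceil L/2+8\Lambda q\rceil,
$$
and put $M=k+2nq-1$. Since $L\ge500\Lambda$,
$$
L/2\le M\le L/2+10\Lambda q\le L/2+10.5\sqrt{\Lambda L}\le L.
$$

Write $\rho=e^t$, so that $t\in[\ln2/q,\,2\ln2/q]$. Then $\rho-1\le t+t^2$, $Lt^2/2\le\Lambda$ and $\rho/(\rho-1)\le2q\le L$. As $hK=L/2$, (8) gives
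$$
\omega\le L\,e^{-(k-L/2)t+Lt^2/2}\le L\,2^{-8\Lambda}e^\Lambda\le L\,2^{-6\Lambda}.
$$
The right side of (5) is consequently at most $\sqrt p\,L(\sigma/(pL))^6\le\sigma/L$.

Define $\tilde z_j=a+\tilde y_{M-j}$ and $\bar z_j=\bar y_{M-j}$. Then $\tilde z$ is an $h$-transfer of length $M\le L$ from $a$ to $b$, and $\|\tilde z_j-\bar z_j\|\le\sigma/L$. In particular, $\|\tilde z_j-a\|\le2$. By Assumption 2, this construction is available for all $a,b\in\mathcal R$. Theorem 1 thus applies with $\Gamma=2$, and
$$
\bar V=c_\ell(N+4K+12K/\sigma)\le14c_\ell K/\sigma.
$$

Second, apply Lemma 2 to $\tilde z$, with length $L$ and $\eta=1/L$. We obtain an admissible $h$-transfer $z'$ of length $2L$ with $z_j'\in\mathcal Z_{\sigma/2}$ for $j\ge L$. Using (9) and $\Lambda\ge4$,
$$
J(z')\le hJ(z)+c_\ell\big(10.5\sqrt{\Lambda L}+\sqrt{L/2}+2\big)
\le hJ(z)+11c_\ell\sqrt{\Lambda L}.\tag{11}
$$

Third, let $x\in\mathcal X_N^{\mathrm s}$, with associated reference $a$. Steering to $x_a$ and staying there shows $x\in\mathcal X$. Assume that $J_{K-N}^*(x)$ is finite. Let $z$ go from $a$ to $x$ in $N$ steps and then optimally to $b=r_{\mathrm d}$. Thus $J(z)\le Nc_\ell+J_{K-N}^*(x)$.

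The $N$ steps from $x$ to $x_a$, followed by $z_0',\dots,z_{2L}'$, are feasible in (3) with zero offset cost. Hence $V(x,r_{\mathrm d})\le Nc_\ell+J(z')/h$. Now (10) follows from (4) and (11). ∎

For $N=0$, a chain length of
$$
L=O\big(\varepsilon^{-2}\,[\,n+\log(p/(\sigma\varepsilon))\,]\big)
$$
gives $J_\infty(x_a,\mu)\le J_K^*(x_a)+\varepsilon c_\ell K$ for all $a,r_{\mathrm d}\in\mathcal R$. The transfer used for comparison may run along the constraint boundary. If the required $L$ exceeds $2K$, we instead take $h=1$, $L=K$ and $\lambda=3c_\ell K/\sigma$. Then $\Gamma=1$, the transfer itself is feasible, and the last term in (10) is absent.

**Remark 1.** Linear growth in $n$ is necessary for (3). If $m=1$, $N=0$ and $2L<n$, the controller canonical form shows that the only feasible chain from a steady state is constant. The numerical constants in Theorem 2 are conservative, and we do not know whether the rate $L^{-1/2}$ is optimal. For reference changes during a transient, we claim only (4). There, $\bar V$ has the right order in $K$, since a single change can cost a fixed multiple of $c_\ell K$ (Section VII).

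The restriction on the initial state cannot simply be dropped. The following reduction uses the prime encoding from [20], [21].

**Proposition 1.** Given a rational controllable system, a polytope $\mathcal Z$ with $0\in\mathcal Z_{1/6}$, a state $x$, and $K$ in binary, it is NP-hard to distinguish between the following cases:

1. The state $x$ can be steered admissibly to $0$ in $K$ steps.
2. No infinite admissible trajectory starts at $x$.

*Proof.* Take a 3-CNF formula with $C$ clauses. Associate its variables with the first primes, and let $T$ be the product of these primes. At time $k$, a variable is true if its prime divides $k$. By the Chinese remainder theorem, every assignment occurs for some $k\in\mathbb I_{0:T-1}$.

For each clause, let $A$ have a cyclic shift block whose size is the product of the primes in that clause. Initialise the block with zeros and ones so that its first coordinate in $A^kx$ indicates whether the clause is satisfied at time $k$. Let $\gamma^\top x$ be the sum of these first coordinates. Put $B=I$, $K=4CT$ and
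$$
\mathcal Z=\{|x|_\infty\le2,\ |u|_\infty\le1/K,\ \gamma^\top x\le C-\tfrac12\}.
$$
The data have polynomial size, and $0\in\mathcal Z_{1/6}$.

If the formula is unsatisfiable, $u(k)=-A^{k+1}x/K$ produces the admissible trajectory $(1-k/K)A^kx$. Otherwise, there is $k<T$ at which every admissible input gives $\gamma^\top x(k)\ge C-CT/K>C-\frac12$. ∎

Thus, unless $\mathrm P=\mathrm{NP}$, no recursively feasible quadratic program that is constructed in polynomial time can be feasible at every state with $J_K^*(x)<\infty$.

## V. Asymptotic performance estimate

An infinite horizon optimal trajectory generally does not reach the target in finite time. We measure the length of its transient by a half-life $K_0$. A second use of Lemma 1 converts such a trajectory into a transfer. For $\varepsilon\in(0,1]$, put
$$
\Lambda_0=n+\log_2\frac p{\sigma\varepsilon}\ge4.
$$

**Lemma 4.** Let Assumption 1 hold, $a,b\in\mathcal R$, and let $K_0\ge1$ be an integer. Suppose that an admissible trajectory $z$ from $x_a$ satisfies
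$$
\|z_k-b\|\le2^{1-k/K_0},\qquad k\ge0.\tag{12}
$$
Then there is an admissible transfer from $a$ to $b$ of length at most $130K_0\Lambda_0$ and cost at most $\sum_{k\ge0}\ell(z_k,b)+\varepsilon c_\ell K_0$.

*Proof.* Put $z_k=a$ for $k<0$ and $y_k=z_k-b$. Apply Lemma 1 to the pencil $E-wF$, with $q=4K_0$ and cut-off index $\kappa q$, where $\kappa=\lceil10\Lambda_0\rceil$. By (12),
$$
\sum_k\rho^{2k}\|y_k\|^2\le\sum_{k<0}2^{k/(2K_0)}+4\sum_{k\ge0}2^{-k/K_0}\le11K_0.
$$
Hence $\omega\le2^{-\kappa}\sqrt{11K_0}$. The sequence $b+\tilde y$ is a transfer from $a$ to $b$ of length $4K_0(\kappa+2n)$.

Let $\bar z$ and $\tilde z$ be the averages of $z$ and $b+\tilde y$, respectively, over the delays $0,\dots,\tau-1$, where $\tau=\lceil\varepsilon K_0/2\rceil$. Then $\bar z_k\in\mathcal Z$, and $\tilde z$ is a transfer of length
$$
M=5K_0(\kappa+2n)\le65K_0\Lambda_0.
$$
Convexity gives
$$
\sum_{k\ge0}\ell(\bar z_k,b)\le\sum_{k\ge0}\ell(z_k,b)+\varepsilon c_\ell K_0/4.
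$$
By (5) and the Cauchy–Schwarz inequality,
$$
\|\tilde z_k-\bar z_k\|\le\sqrt{22p/\varepsilon}\;2^{6n-\kappa}
\le\sqrt{22}\,\sigma\varepsilon\,2^{-4\Lambda_0}
\le\frac{\sigma\varepsilon}{260\Lambda_0}.
$$
Lemma 2 therefore applies with $\eta=\varepsilon K_0/(4M)\ge\varepsilon/(260\Lambda_0)$. It doubles the length and adds at most $\varepsilon c_\ell K_0/2$ to the cost. ∎

This leads to the second main result, in which the infinite horizon optimum is approached at a problem size independent of the transient length.

**Theorem 3.** Let Assumption 1 hold. Suppose that, for all $a\in\mathcal R$ and targets $b\in\mathcal R$, some infinite horizon optimal trajectory from $x_a$ satisfies (12). For every $\varepsilon\in(0,1]$, there are parameters with $N=0$ and $L=O(\Lambda_0^3/\varepsilon^2)$ such that Theorem 1 applies and
$$
J_\infty(x_a,\mu)\le J_\infty^*(x_a)+2\varepsilon c_\ell K_0
\quad\text{for all }a,r_{\mathrm d}\in\mathcal R.
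$$
The constant in the bound on $L$ is absolute.

*Proof.* By Lemma 4, Assumption 2 holds with $K=\lceil130K_0\Lambda_0\rceil$, and $J_K^*(x_a)\le J_\infty^*(x_a)+\varepsilon c_\ell K_0$. Take $L=\lceil C\Lambda_0^3/\varepsilon^2\rceil$ with $C\ge1$. Then $\Lambda\le(6+\log_2(2C))\Lambda_0$. For a sufficiently large absolute constant $C$, we have $L\ge500\Lambda$ and $22K\sqrt{\Lambda/L}\le\varepsilon K_0$.

If $L\le2K$, the claim follows from Theorem 2. Otherwise, use the choice $h=1$, $L=K$ described after that theorem. ∎

For positive definite quadratic costs, a finite $K_0$ exists by the standard exponential stability argument for the optimal closed loop [1]. Its value affects $h$ and $\lambda$, but not the bound on the number of decision variables.

## VI. Performance with a single artificial reference

For $h=1$ and $N=0$, problem (3) has an ordinary horizon $2L$ and one artificial steady state. It differs from the scheme in [6] in its cost, its terminal equality constraint and its tightening. We next bound its performance for horizons shorter than the transient.

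**Theorem 4.** Let Assumptions 1 and 2 hold, with $h=1$, $N=0$ and $n\le L\le K$. There are a constant $C$, depending only on $n$ and $m$, and a weight $\lambda$ such that, for all $x\in\mathcal X$ and $r_{\mathrm d}\in\mathcal R$,
$$
J_\infty(x,\mu)\le\frac C\sigma\,c_\ell K\Big(\frac KL\Big)^{n-1}.\tag{13}
$$

*Proof.* Let $a,b\in\mathcal R$. Apply Lemma 3, with rate $1/K$, to an admissible transfer between them. Then apply the last statement of Lemma 1 to $\bar y-a$, with $k=1$. By (8), $\omega\le e^3$.

We obtain a solution $\tilde y$ of (7), with rate $1/K$, that equals $b-a$ for $i\le0$ and vanishes for $i>n$. It is bounded by $C_1=1+p^{3/2}8^ne^3$. The polynomial
$$
W(w)=\sum_{i=0}^n(\tilde y_i-\tilde y_{i+1})w^i
$$
satisfies $W(1)=b-a$ and $(F-\zeta E)W(1+K(\zeta-1))=0$.

Put $\tau=\lfloor L/n\rfloor$, $\chi(\zeta)=(1+\zeta+\dots+\zeta^{\tau-1})/\tau$, and
$$
U(\zeta)=\chi(\zeta)^nW(1+K(\zeta-1))=\sum_iU_i\zeta^i.
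$$
Then $\deg U\le n\tau\le L$, $U(1)=b-a$ and $FU_i=EU_{i-1}$. Hence $z_j=a+\sum_{i\ge L-j}U_i$ is a transfer of length $L$ from $a$ to $b$.

The coefficients of $\chi$ are nonnegative and sum to one. The absolute values of the coefficients of
$$
\chi(\zeta)(1+K(\zeta-1))=\chi(\zeta)+K(\zeta^\tau-1)/\tau
$$
sum to at most $1+2K/\tau\le5nK/L$. Therefore,
$$
\|z_j-a\|\le\Gamma:=2(n+1)C_1(5nK/L)^n.
$$
Theorem 1 with $\lambda=3c_\ell L\Gamma/\sigma$ gives $J_\infty(x,\mu)\le2c_\ell L+\lambda$, which proves (13). ∎

## VII. Example: Chain of integrators

We show that the exponent in (13) is sharp, and that neither a different offset cost nor its scaling improves it. Let $n\ge2$ and consider
$$
x_i^+=x_i+x_{i+1}\quad(i<n),\qquad x_n^+=x_n+u.
$$
Write $x_{n+1}=u$. For an integer $\tau\ge2$, put $K=n\tau$ and $\Delta=(\tau/2)^n/2$. The constraints are
$$
|x_{i+1}|\le(\tau/2)^{n-i},\qquad i\in\mathbb I_{0:n}.
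$$
With $\sigma=1/4$, let $\mathcal R$ consist of all steady states with $|x_1|\le\Delta$. We take $\ell(z,r)=|z-r|^2$, for which $c_\ell\le32(n+1)\Delta^2$.

To verify Assumption 2, let $x_1$ be a step at time $n$, of height at most $2\Delta$, passed through $n$ moving averages of length $\tau$. Its $i$th difference is $x_{i+1}$ and is bounded by $2\Delta(2/\tau)^i$ for $i\ge1$. This is an admissible transfer of length $K$.

Now start at the steady state with $x_1=\Delta$, and let the target be the origin. If a controller maintains $|x_2|\le v$, then $x_1\ge\Delta/2$ for at least $\Delta/(2v)$ steps. Its cost is thus at least
$$
\Delta^3/(8v).\tag{14}
$$

Consider any MPC for tracking scheme with horizon $N\ge1$ whose terminal sets lie within Euclidean distance $c$ of a steady state. This includes terminal equality constraints. It also includes admissible invariant sets of the linear quadratic regulator for $\ell$, since $|u|\le1$ bounds their radius independently of $\tau$.

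Along a feasible prediction, $|x_n|\le c+N$ and $\max|x_i|\le c+N\max|x_{i+1}|$ for $2\le i<n$. Every feasible state therefore satisfies $|x_2|\le(1+nc)N^{n-1}$. By (14), the closed-loop cost is at least
$$
c'\,c_\ell K\,(K/N)^{n-1},
$$
where $c'>0$ depends only on $n$ and $c$. This matches (13). Since the optimal cost is at most $c_\ell K$, the performance ratio at any fixed horizon is unbounded as $K$ grows.

On the other hand, (14) with $v=(\tau/2)^{n-1}$ shows that every admissible trajectory from this initial state costs at least $c_\ell K/(1024n(n+1))$. By Theorem 2, the scheme (3) therefore achieves
$$
J_\infty(x,\mu)\le(1+\varepsilon)J_K^*(x)
$$
for every $K=n\tau$, with a number of artificial references bounded in terms of $n$ and $\varepsilon$ alone.
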